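# A Model Independent Bridge from CP Violation in Neutrino Oscillations to Heavy Neutrino Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether CP violation in neutrino oscillations forces CP violation in the decays responsible for leptogenesis, in a seesaw model with no assumed flavour structure. The flavoured decay asymmetries are known to vanish when each heavy neutrino couples to its own light mass eigenstate (form dominance). We prove a converse. For any number of heavy neutrinos, if the Jarlskog invariant $J$ is nonzero, the CP-odd invariants entering the one-loop asymmetries can all vanish only under form dominance. The only exceptions lie in three explicit families of light mass matrices, each with at most seven of the nine low energy parameters. For three heavy neutrinos the same holds for the asymmetries themselves, outside a fixed set of mass ratios of measure zero. We also obtain lower bounds proportional to $|J|$. For two heavy neutrinos the bound applies to the lighter one, for every Majorana phase and mass ratio. In the opposite direction, for three heavy neutrinos with given Yukawa couplings, we show that unflavoured leptogenesis requires low energy CP violation if and only if the charged lepton and Dirac mass matrices are aligned.

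## 1 Introduction

The Standard Model leaves no room for CP violation among leptons. Once heavy right-handed neutrinos are added and the light masses arise through the seesaw mechanism [1], CP can be violated at two very different scales. At low energies it affects neutrino oscillations, with a strength measured by the Jarlskog invariant $J$. At high energies it affects heavy neutrino decays, which may have produced the baryon asymmetry of the universe (BAU) through leptogenesis [2].

Branco, Morozumi, Nobre and Rebelo [3] showed that the flavour-summed decay asymmetries and $J$ are in general unrelated (see also [4]). They also exhibited a special framework, with aligned charged lepton and Dirac mass matrices, where a connection exists. It was later understood that the asymmetries in the individual flavours matter [5], and that low energy phases alone can generate them [6]. Even so, leptogenesis can succeed for any value of these phases [7]. Xing [8] has written $J$ and the decay asymmetries explicitly in terms of the same six phases, which does not decide whether the asymmetries can vanish when $J$ does not.

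One way for this to happen is known. In form dominant models [9] the Yukawa columns are proportional to columns of the mixing matrix, and their orthogonality removes all one-loop asymmetries [10]. Lu [11] recently showed that the connection proposed in [12] fails for this reason. The model independent bounds on the asymmetries that we know of are upper bounds [13, 14].

In this paper we ask whether there is any other way for $J\neq0$ to leave heavy neutrino decays CP symmetric. We show that there is essentially none. In section 3 we bound the relevant weak-basis (WB) invariants from below in terms of $|J|$, and we classify the models with $J\ne0$ in which they vanish. In section 4 we pass from the invariants to the decay asymmetries, keeping the full loop functions. In section 5 we show that the alignment considered in [3] is necessary, as well as sufficient, for the reverse implication.

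We use the tree-level seesaw formula and the non-resonant one-loop asymmetries, with all parameters taken at a common scale. Our results concern the decay asymmetries. The final BAU also depends on washout.

## 2 CP violation in the seesaw model

### 2.1 CP violation at low energies

With $n\ge2$ right-handed neutrinos, the leptonic mass terms are

$$
{\cal L}_m=-\Big[\overline{\nu_L}\,m\,\nu_R+\tfrac12\nu_R^TCM\nu_R+\overline{l_L}\,m_l\,l_R\Big]+{\rm h.c.}\tag{2.1}
$$

We choose the WB where $m_l$ and $M$ are diagonal and positive, and define

$$
w=mM^{-1/2},\qquad \kappa=w^\dagger w,\qquad \tilde m_i=\kappa_{ii}.\tag{2.2}
$$

The column $w_i$ contains the couplings of the heavy neutrino $N_i$. Vanishing columns are discarded. The light mass matrix and its Hermitian square are

$$
m_{ef}=-ww^T=U\,{\rm diag}(m_1,m_2,m_3)\,U^T,\qquad h_{ef}=m_{ef}m_{ef}^\dagger=w\kappa^*w^\dagger .\tag{2.3}
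$$

The charged lepton, light neutrino and heavy neutrino spectra are each taken to be non-degenerate. One light mass may vanish.

We use the following standard properties of $J$ [15]. For $\alpha\ne\beta$ and $k\ne l$,

$$
{\rm Im}\,(U_{\alpha k}U_{\beta l}U_{\alpha l}^*U_{\beta k}^*)=\pm J,\qquad J^2\le\tfrac1{108}.\tag{2.4}
$$

Every unitarity triangle has area $|J|/2$. If $h_{ef}$ can be made real by rephasing the charged leptons, then $J=0$.

We call a model *form dominant* if every $w_i$ is proportional to a column of $U$. To measure the departure from this situation, put $c=U^\dagger w$ and

$$
\zeta=\max_i\ \max_{k\ne l}\ \min\big(|c_{ki}|^2,|c_{li}|^2\big).\tag{2.5}
$$

Form dominance is equivalent to $\zeta=0$.

### 2.2 CP violation in heavy neutrino decays

Define

$$
X^\alpha_{ij}=w_{\alpha i}^*w_{\alpha j},\qquad A^\alpha_{ij}={\rm Im}(X^\alpha_{ij}\kappa_{ij}),\qquad B^\alpha_{ij}={\rm Im}(X^\alpha_{ij}\kappa_{ji}).\tag{2.6}
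$$

Both $A$ and $B$ are antisymmetric in $i,j$. Since $\sum_\alpha X^\alpha_{ij}=\kappa_{ij}$,

$$
\sum_\alpha A^\alpha_{ij}={\rm Im}\,\kappa_{ij}^2,\qquad \sum_\alpha B^\alpha_{ij}=0.\tag{2.7}
$$

The one-loop asymmetry in the decay of $N_i$ into flavour $\alpha$, normalized to the total width, is [16]

$$
\varepsilon_{i\alpha}=-\frac1{8\pi v^2\tilde m_i}\sum_{j\ne i}M_j\left[F_0(r_{ij})A^\alpha_{ij}+\frac{B^\alpha_{ij}}{r_{ij}^2-1}\right],\qquad r_{ij}=\frac{M_j}{M_i},\tag{2.8}
$$

where $v=174$ GeV. Here, for $\sigma=0,\pm1$,

$$
F_\sigma(r)=V(r)+\frac{r+\sigma}{r^2-1},\qquad V(r)=r\big[(1+r^2)\ln(1+r^{-2})-1\big].\tag{2.9}
$$

For $r\ge1$ the alternating series $rV(r)=\frac12-\frac1{6r^2}+\frac1{12r^4}-\dots$ gives

$$
\frac12-\frac1{6r^2}\le rV(r)\le\frac12 .\tag{2.10}
$$

### 2.3 Weak-basis invariants

Let $h=m^\dagger m$, $H=M^\dagger M$ and $h_l=m_lm_l^\dagger$. Evaluation in our WB gives

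$$
\begin{aligned}
{\rm Im\,Tr}\,[m^\dagger h_l^{\,p}m\,H^qM^*h^*MH^s]&=\sum_{\alpha,i,j}m_\alpha^{2p}M_j^{2q+2}M_i^{2s+2}A^\alpha_{ij},\\
{\rm Im\,Tr}\,[m^\dagger h_l^{\,p}m\,H^q\,h\,H^s]&=\sum_{\alpha,i,j}m_\alpha^{2p}M_j^{2q+1}M_i^{2s+1}B^\alpha_{ij},
\end{aligned}\tag{2.11}
$$

where $m_\alpha$ are the charged lepton masses. For $0\le p\le2$ and $0\le q,s\le n-1$ these relations are invertible, since their coefficients are products of Vandermonde matrices. Thus $A$ and $B$ are equivalent to a set of WB invariants. The invariants $I_1,I_2,I_3$ of [3] occur in the first line with $p=0$. We write

$$
{\cal A}=\max_{\alpha,i,j}\big\{|A^\alpha_{ij}|,\ |B^\alpha_{ij}|\big\}.\tag{2.12}
$$

## 3 Relating CP violation at low energies with the invariants

### 3.1 A model independent inequality

Suppose first that two rows $\alpha,\beta$ of $w$ contain no zeros. Let $\mu$ be the smallest squared modulus of their entries, and let $\lambda\le\sum_i\tilde m_i$ be the largest eigenvalue of $\kappa$. In the operator norm $\|w\|=\sqrt\lambda$, so that $m_k\le\lambda$.

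The projector on the $k$th column of $U$ is $\Pi_k=p_k(h_{ef})$, where

$$
p_k(x)=\prod_{l\ne k}\frac{x-m_l^2}{m_k^2-m_l^2}.\tag{3.1}
$$

We denote by $G=\min_k\prod_{l\ne k}|m_k^2-m_l^2|$ the smallest denominator, which is fixed by oscillation data.

Write row $\alpha$ of $w$ as $\rho^TP$, with $\rho_i=|w_{\alpha i}|$ and $P$ diagonal and unitary. Define

$$
Z=(P\kappa^*P^\dagger)(P\kappa P^\dagger).\tag{3.2}
$$

Eq. (2.3) gives $h_{ef}w=w\kappa^*\kappa$, and hence $\Pi_kw=w\,p_k(\kappa^*\kappa)$. Row $\alpha$ of this identity reads

$$
U_{\alpha k}\,c_{ki}\,P_{ii}^*=\big(\rho^Tp_k(Z)\big)_i .\tag{3.3}
$$

The imaginary parts of the two factors of $Z$, taken entry by entry, are the leptogenesis invariants:

$$
{\rm Im}(P\kappa^*P^\dagger)_{ij}=-\frac{A^\alpha_{ij}}{\rho_i\rho_j},\qquad {\rm Im}(P\kappa P^\dagger)_{ij}=-\frac{B^\alpha_{ij}}{\rho_i\rho_j}.\tag{3.4}
$$

Each of these matrices has zero diagonal, and so has norm at most $(n-1){\cal A}/\mu$. For any two matrices,

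$$
{\rm Im}(Y_1Y_2)=({\rm Im}\,Y_1)\,Y_2+Y_1^*\,{\rm Im}\,Y_2 .
$$

We apply this first to $Z$ and then to the two factors of $p_k(Z)$, using $\|Z-m_l^2\|\le2\lambda^2$. The result is

$$
\|{\rm Im}\,Z\|\le\frac{2(n-1)\lambda{\cal A}}{\mu},\qquad \|{\rm Im}\,p_k(Z)\|\le\frac{8(n-1)\lambda^3{\cal A}}{\mu G}.\tag{3.5}
$$

Assume $J\ne0$ and $\zeta>0$, and choose $i,k,l$ attaining the maximum in Eq. (2.5). Let $\phi_{\alpha k}$ be the phase of $w_{\alpha i}^*U_{\alpha k}c_{ki}$. (Such products are known in quantum mechanics as Kirkwood–Dirac quasiprobabilities [17].) Since $\|\rho\|\le\sqrt\lambda$, Eqs. (3.3) and (3.5) give

$$
|U_{\alpha k}|\,|\sin\phi_{\alpha k}|\le\frac{8(n-1)\lambda^{7/2}{\cal A}}{\mu G\sqrt\zeta}.\tag{3.6}
$$

The same holds with $\beta$ in place of $\alpha$, or $l$ in place of $k$. The phases of $w$ and $c$ cancel in the alternating sum of these four angles, so that

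$$
|J|=|U_{\alpha k}U_{\beta l}U_{\alpha l}U_{\beta k}|\;\big|\sin(\phi_{\alpha k}+\phi_{\beta l}-\phi_{\alpha l}-\phi_{\beta k})\big| .\tag{3.7}
$$

The last factor is at most the sum of the four $|\sin\phi|$. By unitarity, the product of any three of the four moduli is at most $\max_{0\le t\le1}t(1-t^2)=2/(3\sqrt3)$. We conclude that, *in every seesaw model and for any number of heavy neutrinos,*

$$
\boxed{\ {\cal A}\ \ge\ \frac{3\sqrt3}{64(n-1)}\,\frac{\mu\,G}{\lambda^{7/2}}\;|J|\sqrt\zeta\ }\tag{3.8}
$$

The inequality is trivial if $\mu$, $J$ or $\zeta$ vanishes. The constant is not optimal, but an example in section 4.3 shows that the powers of $|J|$ and $\zeta$ are.

### 3.2 Models with vanishing invariants

Eq. (3.8) leaves open the possibility that texture zeros hide CP violation from the decays. We now allow arbitrary zeros and analyse all models with $J\ne0$ and ${\cal A}=0$. From Eq. (2.6),

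$$
A^\alpha_{ij}+B^\alpha_{ij}=2\,{\rm Im}X^\alpha_{ij}\,{\rm Re}\,\kappa_{ij},\qquad A^\alpha_{ij}-B^\alpha_{ij}=2\,{\rm Re}X^\alpha_{ij}\,{\rm Im}\,\kappa_{ij}.\tag{3.9}
$$

Therefore ${\cal A}=0$ is equivalent to the following condition.

> **(C)** If $w_i$ and $w_j$ are not orthogonal, the three numbers $X^\alpha_{ij}$ are all real or all imaginary.

We first note that no rephasing of the charged leptons can make every column proportional to a real vector. Indeed, if $w_i=e^{i\varphi_i}x_i$ with $x_i$ real, then

$$
h_{ef}=\sum_{i,j}e^{2i(\varphi_i-\varphi_j)}(x_i\cdot x_j)\,x_ix_j^T .\tag{3.10}
$$

By (C) every term is real, which would give $J=0$. There are now two cases.

**Case 1: some column $x$ has no zeros.** Rephase so that $x$ is real. By the remark just made, there is a column $y$ which is not proportional to a real vector. By (C), $y$ is orthogonal to $x$. The numbers $x_\alpha y_\alpha$ then form a non-degenerate triangle, so the $y_\alpha$ are nonzero and no two of them have a real ratio.

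Let $z\neq 0$ be orthogonal to $x$ and $y$. The unit vectors $\hat x,\hat y,\hat z$ form a unitary matrix with nonzero Jarlskog invariant. This matrix therefore has no zeros, and all its unitarity triangles are non-degenerate.

Consider any column $t$ not orthogonal to $x$. By (C) it is real or imaginary.

- If $t$ is orthogonal to $y$, it is orthogonal to both ${\rm Re}\,y$ and ${\rm Im}\,y$, and hence parallel to $x$.
- If not, (C) applied to $t$ and $y$ allows only one nonzero entry $t_\alpha$, and requires $y_\alpha$ to be real or imaginary.

The argument can be repeated with $x$ and $y$ interchanged. Every column is thus parallel to $x$, $y$ or $z$, or to one of the flavour basis vectors $e_\alpha$. We distinguish three possibilities.

If no column is parallel to a basis vector, $m_{ef}$ is a linear combination of $\hat x\hat x^T$, $\hat y\hat y^T$ and $\hat z\hat z^T$. Then $x,y,z$ are eigenvectors of $h_{ef}$, and the model is form dominant.

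If exactly one basis vector $e_\alpha$ occurs, row $\alpha$ has no zeros, and by (C) each of its entries is real or imaginary. For this row $P^2$ is real, and $Z$ is real by Eq. (3.4). Eq. (3.3) then shows that, for $k=1,2,3$,

$$
m_kU_{\alpha k}^2=(\Pi_km_{ef})_{\alpha\alpha}=-\rho^Tp_k(Z)P^2\rho\quad\text{is real.}\tag{3.11}
$$

If two basis vectors $e_\alpha,e_\beta$ occur, which requires $n\ge4$, then one of $y_\alpha,y_\beta$ is real and the other imaginary. The third basis vector cannot occur, since two entries of $y$ would then have a real ratio. Nor can a column be parallel to $z$: by the same reasoning $z_\alpha/z_\beta$ would be imaginary, and the triangle formed by $y$ and $z$ would be degenerate. By (C), parallel columns differ by real or imaginary factors. Hence

$$
m_{ef}=\mu_1\,\hat x\hat x^T+\mu_2\,\hat y\hat y^T+\mu_3\,e_\alpha e_\alpha^T+\mu_4\,e_\beta e_\beta^T,\qquad \mu_1,\dots,\mu_4\ \text{real}.\tag{3.12}
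$$

Here $\hat x$ contains two real parameters and $\hat y$ contains one.

**Case 2: every column has a zero.** Take two columns whose nonzero entries lie in the same two rows $\alpha,\beta$. The ratio $X^\alpha_{ij}/X^\beta_{ij}$ is real, since it equals $-1$ if they are orthogonal and (C) applies otherwise. All such columns therefore have the same $\arg(w_{\alpha i}/w_{\beta i})$ modulo $\pi$.

If only two of the three pairs of rows occurred, or fewer, a rephasing would remove these relative phases. This was excluded by Eq. (3.10), so all three pairs occur.

Fix one column of type $(\alpha,\beta)$ and one of type $(\alpha,\gamma)$. They overlap only in row $\alpha$. Any other column with $w_{\alpha i}\ne0$ overlaps at least one of them only in that row. Columns overlapping in a single row are not orthogonal, so by (C) a rephasing makes each entry of row $\alpha$ real or imaginary. We do this for all three rows. The diagonal entries of $m_{ef}$ are then real. The terms of an off-diagonal entry share the same phase modulo $\pi$, so that entry is real or imaginary.

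We have proved the following statement.

*For any $n$, if $J\ne0$ and all the invariants $A^\alpha_{ij},B^\alpha_{ij}$ vanish, then either the model is form dominant or, up to rephasing, $m_{ef}$ belongs to one of three families:*

- *(a) For some flavour $\alpha$, the three numbers $m_kU_{\alpha k}^2$ are real.*
- *(b) The diagonal entries of $m_{ef}$ are real, and each off-diagonal entry is real or imaginary.*
- *(c) $m_{ef}$ has the form (3.12). This family is needed only for $n\ge4$.*

*In these exceptional cases, either some heavy neutrino couples to a single flavour or none couples to all three.*

Family (a) fixes the Majorana phases up to discrete choices. The three families have at most seven, six and seven real parameters, against nine for a general $m_{ef}$. They are defined by low energy quantities alone, so outside them the conclusion needs no assumption about the Yukawa couplings.

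The exceptions do occur. The columns

$$
(1,1,1)^T,\qquad(1,i,-1-i)^T,\qquad(\tau,0,0)^T\tag{3.13}
$$

satisfy (C) for real $\tau$. At $\tau=0$ the light masses are $0,3,4$ and $J\ne0$. For small $\tau\neq0$ one therefore obtains a model of type (a) with $J\ne0$ which is not form dominant. Adding the column $(0,\tau,0)^T$ gives one of type (c). For type (b), take the columns $(1,1,0)^T$, $(0,1,1)^T$, $(i,0,1)^T$. They satisfy (C) and give $(h_{ef})_{12}(h_{ef})_{23}(h_{ef})_{31}=13-16i$, so that $J\ne0$.

## 4 Relating the invariants with the decay asymmetries

### 4.1 Any number of heavy neutrinos

We must still exclude cancellations among the terms of Eq. (2.8). Keep $w$, and hence all low energy data, fixed. Suppose that $A^\alpha_{ij}$ or $B^\alpha_{ij}$ is nonzero, with $M_i<M_j$. The only dependence of $\varepsilon_{i\alpha}$ on $M_j$ is through

$$
r\left[F_0(r)A^\alpha_{ij}+\frac{B^\alpha_{ij}}{r^2-1}\right],\qquad r=r_{ij}>1 .\tag{4.1}
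$$

This analytic function has a pole at $r=1$ unless $B^\alpha_{ij}=-A^\alpha_{ij}$. In that case it is proportional to $rF_-(r)$, whose limits at $r=1$ and $r=\infty$ are $2\ln2-\frac12$ and $\frac32$. The function is therefore never constant. Thus *if ${\cal A}\ne0$, some decay asymmetry is nonzero for almost every heavy spectrum.* For $n\le3$ much more is true.

### 4.2 Three heavy neutrinos

Here there are nine asymmetries and eighteen quantities $A,B$. The equations $\varepsilon_{i\alpha}=0$ can nevertheless be solved in two linear steps. Consider the system

$$
\sum_{j\ne i}F_{\sigma_{ij}}(r_{ij})\,y_{ij}=0,\qquad i=1,2,3,\tag{4.2}
$$

for three unknowns $y_{ij}=-y_{ji}$, with $\sigma_{ij}=\sigma_{ji}$. Order the masses so that $r_1=M_2/M_1>1$ and $r_2=M_3/M_2>1$. Since $F_\sigma(r)>0$ for $r>1$, the determinant of the system is a nonzero multiple of

$$
{\cal D}=R_{\sigma_{13}}(r_1r_2)-R_{\sigma_{12}}(r_1)\,R_{\sigma_{23}}(r_2),\qquad R_\sigma(r)=\frac{F_\sigma(1/r)}{F_\sigma(r)} .\tag{4.3}
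$$

We call the heavy spectrum *regular* if ${\cal D}\ne0$ when all $\sigma_{ij}=0$, and also for the eight choices $\sigma_{ij}=\pm1$. This is a condition on $r_1,r_2$ only.

Suppose that the spectrum is regular and that all $\varepsilon_{i\alpha}$ vanish.

1. Summing over flavours and using Eq. (2.7), we obtain the system (4.2) with $\sigma_{ij}=0$ and $y_{ij}=M_iM_j\,{\rm Im}\,\kappa_{ij}^2$. Hence each $\kappa_{ij}$ is real or imaginary, that is, $\kappa_{ji}=\sigma_{ij}\kappa_{ij}$ for some signs $\sigma_{ij}$.
2. It follows that $B^\alpha_{ij}=\sigma_{ij}A^\alpha_{ij}$. For each flavour we obtain the system (4.2) again, now with these signs and with $y_{ij}=M_iM_jA^\alpha_{ij}$. Hence ${\cal A}=0$.

We next show that every spectrum with $r_1,r_2\ge30$ is regular. Put

$$
L(r)=rV(1/r)=(1+r^{-2})\ln(1+r^2)-1 .
$$

For $r\ge30$ one has $0<L-(2\ln r-1)\le(1+\ln901)/900<0.01$.

*The case $\sigma=0$.* Let $\ell=\ln r-1>2.4$. Eq. (2.10) gives $1.499<rF_0(r)<1.502$, while $rF_0(1/r)=L-r^2/(r^2-1)$ lies within $0.01$ of $2\ell$. Thus $1.3\,\ell<R_0(r)<1.35\,\ell$. Using $\ell_1\ell_2>1.2(\ell_1+\ell_2)$,

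$$
R_0(r_1)R_0(r_2)>2(\ell_1+\ell_2)>1.35\,(\ell_1+\ell_2+1)>R_0(r_1r_2).\tag{4.4}
$$

*The cases $\sigma=\pm1$.* Eq. (2.9) gives

$$
|F_\pm(1/r)|=1\mp\left[\frac Lr-\frac1{r\mp1}\right],\qquad rF_\pm(r)=rV(r)+\frac r{r\mp1}.\tag{4.5}
$$

The bracket lies between $0$ and $(2\ln r-1.95)/r$. It is therefore below $0.17$ for $r\ge30$, and below $0.013$ for $r\ge900$. Together with Eq. (2.10), this gives

$$
\frac{|R_\pm(r)|}r<\frac{1.17}{1.467}<0.8\quad(r\ge30),\qquad \frac{|R_\pm(r)|}r>\frac{0.987}{1.502}>0.65\quad(r\ge900).\tag{4.6}
$$

Since $0.8^2<0.65$, the first term of ${\cal D}$ exceeds the second in modulus for all eight choices of signs.

The nine functions ${\cal D}$ are analytic for $r_1,r_2>1$ and not identically zero. The irregular spectra thus form a set of measure zero, which does not depend on $w$. Finally, if $\det m\ne0$, form dominance makes $\kappa$ diagonal and all asymmetries vanish [10]. Combining these facts with section 3.2, we arrive at the following result.

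*Let $n=3$, $\det m\neq0$ and $J\ne0$, with $m_{ef}$ outside the families (a) and (b). For every regular heavy spectrum, and in particular whenever $M_2/M_1$ and $M_3/M_2$ are at least 30, the nine one-loop asymmetries all vanish if and only if the model is form dominant.*

The two steps also give a quantitative statement. Put $\eta=8\pi v^2\max_{i,\alpha}\tilde m_i|\varepsilon_{i\alpha}|/M_1$, and let $C$ denote positive constants depending only on the regular pair $r_1,r_2$. The first step gives $|{\rm Im}\,\kappa_{ij}^2|\le C\eta$. For a suitable sign,

$$
|\kappa_{ji}-\sigma_{ij}\kappa_{ij}|=2\min\big(|{\rm Re}\,\kappa_{ij}|,|{\rm Im}\,\kappa_{ij}|\big)\le\sqrt{2\,|{\rm Im}\,\kappa_{ij}^2|}.\tag{4.7}
$$

Since $|X^\alpha_{ij}|\le\lambda$, it follows that $|B^\alpha_{ij}-\sigma_{ij}A^\alpha_{ij}|\le C\lambda\sqrt\eta$. The second step then gives ${\cal A}\le C(\eta+\lambda\sqrt\eta)$. Eq. (2.8) implies $\eta\le C\lambda^2$, so that ${\cal A}\le C\lambda\sqrt\eta$. With Eq. (3.8),

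$$
\max_{i,\alpha}\ \tilde m_i|\varepsilon_{i\alpha}|\ \ge\ C\,\frac{M_1}{v^2}\,\frac{\mu^2G^2}{\lambda^9}\,J^2\zeta .\tag{4.8}
$$

For $n=3$ one cannot restrict attention to $N_1$. If the last column in (3.13) is replaced by any small real vector, the asymmetries of the first neutrino still vanish while $J\neq0$.

### 4.3 Two heavy neutrinos

For $n=2$ the decays of $N_1$ suffice, and there are no exceptional families or spectra. Let $a=m_k<b=m_l$ be the two nonzero light masses, and let $r=M_2/M_1>1$. The eigenvalues of $\kappa^*\kappa$ are $a^2$ and $b^2$, so $\det\kappa=ab$. Define

$$
\Omega=F_0(r)\,(\kappa_{12}+g\kappa_{21}),\qquad E=\frac{\Omega\,w_2w_1^\dagger-\Omega^*w_1w_2^\dagger}{2i},\tag{4.9}
$$

where $g=1/[(r^2-1)F_0(r)]$ lies between 0 and 1. Eq. (2.8) becomes

$$
\varepsilon_{1\alpha}=-\frac{M_2}{8\pi v^2\tilde m_1}\,E_{\alpha\alpha}.\tag{4.10}
$$

The Hermitian matrix $E$ acts in the plane spanned by $w_1,w_2$, which is also spanned by columns $k,l$ of $U$. In the latter basis, call its diagonal entries $p,q$ and its off-diagonal entry $\xi$. We shall bound all three by $\Sigma=\sum_\alpha|E_{\alpha\alpha}|$.

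Let $T={\rm Tr}\,E=F_0\,{\rm Im}\,\kappa_{12}^2$, so that $|T|\le\Sigma$. With inverses taken in the plane, Eq. (2.3) gives $w^\dagger h_{ef}^{-1}w=(\kappa^*)^{-1}$, whose $(1,2)$ entry is $-\kappa_{21}/ab$. Computing ${\rm Tr}\,E$, ${\rm Tr}(h_{ef}^{-1}E)$ and the determinant of $E$ in the plane, one finds

$$
p+q=T,\qquad \frac p{a^2}+\frac q{b^2}=\frac{gT}{ab},\qquad |\xi|^2-pq=\frac{ab}4|\Omega|^2 .\tag{4.11}
$$

The first two equations give

$$
p=\frac{a(gb-a)}{b^2-a^2}\,T,\qquad q=\frac{b(b-ga)}{b^2-a^2}\,T .
$$

Since $0<g<1$, it follows that

$$
|p|+|q|\le\frac{a^2+b^2}{b^2-a^2}\,\Sigma,\qquad -pq\le\frac{a^2b^2}{(b^2-a^2)^2}\,\Sigma^2 .\tag{4.12}
$$

The invariant $J$ enters through $\xi$. We have

$$
E_{\alpha\alpha}=p|U_{\alpha k}|^2+q|U_{\alpha l}|^2+2\,{\rm Re}(\xi t_\alpha),\qquad t_\alpha=U_{\alpha k}U_{\alpha l}^* .\tag{4.13}
$$

The $t_\alpha$ are the sides of a unitarity triangle, and the longest has length $t_{\max}\le\frac12$. The lengths of their projections on any direction add up to twice the width of the triangle in that direction. This width is at least the smallest altitude, $|J|/t_{\max}$. Hence

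$$
8|J||\xi|\le\sum_\alpha|2\,{\rm Re}(\xi t_\alpha)|\le\Sigma+|p|+|q|\le\frac{2b^2}{b^2-a^2}\,\Sigma .\tag{4.14}
$$

Inserting Eqs. (4.12) and (4.14) in the last of Eqs. (4.11), and using $J^2\le1/108$,

$$
\frac{ab}4J^2|\Omega|^2\le\left(\frac1{16}+\frac1{108}\right)\frac{b^4\,\Sigma^2}{(b^2-a^2)^2}.
$$

Since $\sqrt{108/31}>9/5$, this implies

$$
\Sigma\ge\frac95\,|J|\left(1-\frac{a^2}{b^2}\right)\sqrt{ab}\;|\Omega| .\tag{4.15}
$$

Now $|\Omega|\ge F_-(r)|\kappa_{12}|$, and Eq. (2.10) gives $rF_-(r)\ge\frac13+\frac12$. Therefore $M_2|\Omega|\ge\frac56M_1|\kappa_{12}|$.

It remains to express $|\kappa_{12}|$ through properties of $N_1$. The relations ${\rm Tr}\,\kappa^*\kappa=a^2+b^2$ and $\det\kappa=ab$ can be written as

$$
(a+b)^2=(\tilde m_1+\tilde m_2)^2-4({\rm Im}\,\kappa_{12})^2,\qquad (b-a)^2=(\tilde m_1-\tilde m_2)^2+4({\rm Re}\,\kappa_{12})^2 .
$$

They imply $\tilde m_1\ge a$ and $\tilde m_2\ge a+|\tilde m_1-b|$, so that

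$$
|\kappa_{12}|^2=\tilde m_1\tilde m_2-ab\ \ge\ (\tilde m_1-a)\,|\tilde m_1-b| .\tag{4.16}
$$

Collecting these inequalities, we find that *for two heavy neutrinos, any Majorana phase and any $M_2>M_1$,*

$$
\boxed{\ \sum_\alpha|\varepsilon_{1\alpha}|\ \ge\ \frac{3M_1\sqrt{ab}}{16\pi v^2}\,|J|\left(1-\frac{a^2}{b^2}\right)\sqrt{\left(1-\frac a{\tilde m_1}\right)\left|1-\frac b{\tilde m_1}\right|}\ }\tag{4.17}
$$

The right-hand side involves only oscillation data and the mass and width of $N_1$. For $J\ne0$ it vanishes only at $\tilde m_1=a$ and $\tilde m_1=b$, the two values allowed by form dominance.

Eq. (4.17) is a counterpart from below of the Davidson–Ibarra bound [13], which for two hierarchical heavy neutrinos reads $|\sum_\alpha\varepsilon_{1\alpha}|\le\varepsilon_{DI}=3M_1(b-a)/(16\pi v^2)$. For example, at $\tilde m_1=2ab/(a+b)$ our bound equals $\frac12|J|(1-a^2/b^2)\,\varepsilon_{DI}$. For normal ordering and $|J|=0.03$, this is about $1.5\%$ of $\varepsilon_{DI}$.

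To see how much has been lost, take the Casas–Ibarra matrix [18] to be a real rotation. Then $p=q=0$ and Eq. (4.16) is an equality. The Majorana phase rotates the triangle rigidly, and can be chosen so that

$$
\Sigma=\frac{2|J|\sqrt{ab}\,|\Omega|}{t_{\max}} .
$$

For $M_2\gg M_1$ the two sides of Eq. (4.17) then differ by the factor $2/[t_{\max}(1-a^2/b^2)]$, throughout the range $a<\tilde m_1<b$. This factor is about five for normal ordering. For a small rotation angle the same example has ${\cal A}$ of order $|J|\sqrt\zeta$, as claimed after Eq. (3.8).

## 5 Relating leptogenesis with CP violation at low energies

We turn to the reverse implication, which fails in general [3, 4]. Take $n=3$ and fix the Yukawa couplings, that is, $m_l$ and an invertible $m$. Let $M$ be an arbitrary invertible symmetric matrix, so that $m_{ef}=-mM^{-1}m^T$ is arbitrary as well. With $m_l$ diagonal, CP is conserved at low energies when

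$$
m_{ef}=P_\theta SP_\theta,\qquad P_\theta={\rm diag}(e^{i\theta_e},e^{i\theta_\mu},e^{i\theta_\tau}),\tag{5.1}
$$

with $S$ real and symmetric. We ask for which Yukawa couplings this condition excludes a total decay asymmetry.

If $[h_l,mm^\dagger]=0$, the situation considered in [3], there is a WB where $m_l$ and $m$ are both real and diagonal. Eq. (5.1) gives $M=-P_\theta^*\,mS^{-1}m\,P_\theta^*$. A common rephasing of the fields of each family makes $M$ real and leaves $m_l$ and $m$ unchanged. The whole leptonic sector then conserves CP.

Otherwise, $Q=(mm^\dagger)^{-1}$ has an entry $Q_{\alpha\beta}\ne0$ with $\alpha\ne\beta$. Consider the WB invariant of Davidson and Kitano [19],

$$
I={\rm Im\,Tr}\,\big[m_{ef}\,m_{ef}^*\,m_{ef}\,Q^*m_{ef}^*\,Q\big]=\sum_{i,j}\frac{{\rm Im}\,h_{ij}^2}{M_iM_j^3}.\tag{5.2}
$$

The second form holds in the WB where $M$ is diagonal, because there $m_{ef}Q^*m_{ef}^*Qm_{ef}=-mM^{-3}m^T$. Substituting Eq. (5.1) in the first form,

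$$
I={\rm Im}\sum_{a,b,c,d}(S^3)_{ab}\,S_{cd}\,Q_{cb}\,Q_{da}\;e^{i(\theta_a+\theta_b-\theta_c-\theta_d)},\tag{5.3}
$$

where all four indices run over flavours. The part of this trigonometric polynomial with frequency $\pm2(\theta_\beta-\theta_\alpha)$ is

$$
\big[(S^3)_{\beta\beta}S_{\alpha\alpha}-(S^3)_{\alpha\alpha}S_{\beta\beta}\big]\ {\rm Im}\big(Q_{\alpha\beta}^2\,e^{2i(\theta_\beta-\theta_\alpha)}\big).\tag{5.4}
$$

The bracket is a nonzero polynomial in $S$, as one sees by taking $S$ diagonal. Hence $I\ne0$ for almost all $S$ and $\theta$, and then some ${\rm Im}\,h_{ij}^2$ is nonzero.

The singular values of $M^{-1}$ equal those of $S$ up to factors between $\|m\|^{-2}$ and $\|m^{-1}\|^2$. For sufficiently hierarchical $S$ we therefore have $r_1,r_2\ge30$. The first step of section 4.2 then shows that at least one total asymmetry is nonzero. We conclude as follows.

*For given $m_l$ and invertible $m$, CP conservation at low energies implies the vanishing of the total decay asymmetries, whatever the matrix $M$, if and only if $[h_l,mm^\dagger]=0$.*

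In particular, real Yukawa couplings with a general complex $M$, as in the model of spontaneous CP violation of [3], do not guarantee this implication.

## 6 Conclusions

We have found a model independent connection between CP violation at low energies and in heavy neutrino decays. If $J\ne0$ and the light mass matrix avoids three explicit families, the one-loop leptogenesis invariants can all vanish only under form dominance, for any number of heavy neutrinos. With three heavy neutrinos and a regular spectrum, the same is true of the nine flavoured asymmetries. With two, the asymmetries of the lighter one obey the lower bound (4.17) without exceptions. For three heavy neutrinos with fixed Yukawa couplings, the reverse implication holds exactly in the aligned framework of [3].

Two limitations should be kept in mind. We have not determined whether the nine asymmetries can cancel on the irregular spectra of section 4.2, although the result for the invariants holds there too. Also, the BAU is a washout-weighted sum of flavoured asymmetries, which may have opposite signs. No lower bound on the BAU follows from our results, and they are consistent with the insensitivity found in [7].
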